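\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathsf M}
\newcommand{\Tm}{T_{\min}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Observable sets for arbitrary potentials]{Observable sets and minimal observation times for the Schr\"odinger equation on the line with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the measurable observable sets for the Schr\"odinger equation with $H=-\frac{d^2}{dx^2}+V$ on $\R$, for every real locally integrable $V$ in the limit point case. Observability at some time is equivalent to an inequality for single solutions of the stationary equation on bounded intervals. When it holds, the minimal observation time lies between $\pi\D$ and $4\pi\D$, where $\D$ is an upper density of the local eigenvalues that the set fails to see. This also characterizes observability at any time. If $V$ is a semiconvex function plus a bounded one, with no upper bound on its growth, we compute the minimal time of every measurable set exactly in terms of classical trajectories.

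The approach has three ingredients: a spatial coordinate, given by the decay of a Weyl solution, in which all potentials form a precompact family; a localization in energy that costs arbitrarily little time; and uniqueness theorems for the limiting first-order systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem, aim and motivation}
Consider the equation
\begin{equation}\label{eq}
i\partial_tu=Hu,\qquad H=-\frac{d^2}{dx^2}+V(x),\qquad u(0,\cdot)\in L^2(\R),
\end{equation}
where $V\in L^1_{\rm loc}(\R)$ is real. Our only standing assumption is that $H$ is in the limit point case at $\pm\infty$, that is, self-adjoint on its maximal domain $\Dom H$. This holds, for instance, if $V\ge -C(1+x^2)$. We write $\|\cdot\|_A$ for the norm of $L^2(A)$, and omit $A$ when $A=\R$. For a measurable set $E\subset\R$ and $T>0$, the observability inequality is
\begin{equation}\label{obs}
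\|u_0\|^2\le C_{obs}\int_0^T\|e^{-itH}u_0\|_E^2\,dt\quad\text{for all }u_0\in L^2(\R).
\end{equation}
We use the terminology of Huang, Wang and Wang \cite{HWW1,HWW2}.
\begin{itemize}
\item[$(\mathbf D_1)$] $E$ is \emph{observable at $T$} if \eqref{obs} holds with a finite constant. The infimum of such $T$ is $\Tm(E)$, with $\inf\emptyset=\infty$. The set is \emph{observable at some time} if $\Tm(E)<\infty$, and \emph{at any time} if $\Tm(E)=0$.
\item[$(\mathbf D_2)$] $E$ is \emph{thick} if $\inf_x|E\cap[x,x+L]|>0$ for some $L$. It is \emph{weakly thick} if $\liminf_{x\to+\infty}|E\cap[-x,x]|/x>0$.
\end{itemize}

Observable sets have so far been determined for particular families of potentials. For $V=0$ they are the thick sets \cite{HWW1,MPS}, and Su, Sun and Yuan \cite{SSY} proved that thick sets are observable at any time when $V$ is bounded and continuous. For $V=x^{2m}$, $m=1,2,\dots$, they are the weakly thick sets \cite{HWW1}. For $V=|x|$, it was shown in \cite{HWW2} that sets with sufficiently thin complement are observable and that half-lines are not. The question about thick sets raised there was settled by Chen, Liu and Liu \cite{CLL}: thickness is necessary and sufficient. Y.~Wang \cite{Wa} then treated $|x|^{2m}$ for $0<m\le1$, and found $\Tm$ up to multiplicative constants for $\frac12<m<1$. For smooth confining potentials of at most quadratic growth, in any dimension, Prouff \cite{Pr} gave a dynamical condition that is necessary and sufficient up to an enlargement of $E$.

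\smallskip
\textbf{Aim and motivation.} The question behind \cite{HWW1,HWW2} is how the potential determines the observable sets and their minimal times. In particular, \cite{HWW2} leaves open how both depend on the eigenfunctions and on the distribution of the eigenvalues. It shows that the obvious necessary condition, a uniform lower bound for the mass of eigenfunctions on $E$, is not sufficient. Our aim is to answer this question on the line for all potentials at once.

\subsection{Main results}
We measure how fast a stationary solution leaks through the ends of an interval.
\begin{itemize}
\item[$(\mathbf D_3)$] For $\lambda\in\R$, let $\psi_\pm$ be the nonzero solutions of $-\psi''+V\psi=(\lambda+i)\psi$ that are square integrable near $\pm\infty$. They are unique up to constants. The \emph{fluxes} of a real function $u$ at $x$ are
\[
\F^+_\lambda u(x)=\frac{|u'\psi_+-u\psi_+'|^2(x)}{\int_x^{\infty}|\psi_+|^2},\qquad
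\F^-_\lambda u(x)=\frac{|u'\psi_--u\psi_-'|^2(x)}{\int_{-\infty}^x|\psi_-|^2}.
\]
\end{itemize}
For $V=0$ and $\lambda=k^2\gg1$, both are close to $ku^2+u'^2/k$, which for a solution is the mean density times the classical speed.

\begin{theorem}\label{thmA}
A measurable set $E$ is observable at some time for \eqref{eq} if and only if there is $C_0>0$ such that
\begin{equation}\label{crit}
\int_a^b\varphi^2\le C_0\Big(\int_{E\cap(a,b)}\varphi^2+\F^-_\lambda\varphi(a)+\F^+_\lambda\varphi(b)\Big)
\end{equation}
for all real numbers $\lambda$ and $a<b$, and all real solutions of $-\varphi''+V\varphi=\lambda\varphi$.
\end{theorem}

The minimal time is governed by the number of local states that $E$ does not see.
\begin{itemize}
\item[$(\mathbf D_4)$] Consider $-\frac{d^2}{dx^2}+V$ on a bounded interval $I$, with real separated boundary conditions. An eigenvalue is \emph{$\gamma$-dark} if its eigenfunction satisfies $\|\varphi\|^2_{E\cap I}\le\gamma\|\varphi\|^2_I$. Let $N_\gamma(\eta)$ be the supremum, over $I$, the boundary conditions and $\lambda\in\R$, of the number of $\gamma$-dark eigenvalues in $[\lambda,\lambda+\eta]$. Put
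\[
N(\eta)=\inf_{\gamma>0}N_\gamma(\eta),\qquad \D(E)=\limsup_{\eta\to\infty}\frac{N(\eta)}{\eta}.
\]
\end{itemize}

\begin{theorem}\label{thmB}
If $E$ is observable at some time for \eqref{eq}, then
\[
\pi\D(E)\le \Tm(E)\le4\pi\D(E).
\]
Thus $E$ is observable at any time if and only if \eqref{crit} holds and $\D(E)=0$.
\end{theorem}

Under a one-sided condition on the potential, the answer becomes geometric and exact. Suppose that
\begin{equation}\label{semi}
V=V_0+W,\qquad V_0\in C^2(\R),\quad V_0''\ge-\kappa\ \text{ for some }\kappa>0,\qquad W\in L^\infty(\R).
\end{equation}
\begin{itemize}
\item[$(\mathbf D_5)$] A \emph{trajectory of duration $T$} is a solution of $\dot x=2\xi$, $\dot\xi=-V_0'(x)$ on $[-\frac T2,\frac T2]$. Its \emph{range} is $I=x([-\frac T2,\frac T2])$ and its \emph{action} is $|I|\max|\xi|$. The set $E$ is \emph{dynamically thick at $T$} if there are $R,\gamma>0$ such that $|E\cap I|\ge\gamma|I|$ for every trajectory of duration $T$ and action at least $R$.
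\end{itemize}

\begin{theorem}\label{thmC}
Assume \eqref{semi}. Then every measurable set $E$ satisfies
\[
\Tm(E)=\inf\{T>0:\ E\text{ is dynamically thick at }T\}.
\]
\end{theorem}

To state some consequences, put $d(E,r)=\liminf_{|A|\to\infty}|E\cap\{Ay:r\le y\le1\}|/|A|$.

\begin{corollary}\label{cor}
Let $V=V_1+W$, with $W$ real and bounded.
\begin{itemize}
\item[(i)] If $V_1$ is Lipschitz, then $\Tm(E)=0$ for thick $E$, and $\Tm(E)=\infty$ otherwise.
\item[(ii)] If $V_1=|x|^{2m}$ with $\frac12<m<1$, then $\Tm(E)=2\sqrt{a_*/m}$. Here $a_*$ is the infimum of those $a>0$ for which $\liminf_{|x|\to\infty}|E\cap I_a(x)|/|I_a(x)|>0$, where $I_a(x)=[x-a|x|^{2m-1},x+a|x|^{2m-1}]$.
\item[(iii)] If $V_1=x^2$, then $\Tm(E)=\inf\{T\in(0,\pi]:d(E,\cos T)>0\}$.
\item[(iv)] If $V_1=-x^2$, then $\Tm(E)=\inf\{T>0:d(E,1/\cosh T)>0\}$.
\item[(v)] Let $V_1\in C^2$ be convex, with $V_1(x)/x^2\to\infty$ as $|x|\to\infty$. Then $\Tm(E)=0$ if $\liminf_{\mu\to\infty}|E\cap\{V_1\le\mu\}|/|\{V_1\le\mu\}|>0$, and $\Tm(E)=\infty$ otherwise.
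\end{itemize}
\end{corollary}

We add some remarks.
\begin{itemize}
\item[$(\mathbf a_1)$] Theorems \ref{thmA} and \ref{thmB} require no smoothness or monotonicity of $V$, and nothing about the type of the spectrum. For fixed $\lambda,a,b$, condition \eqref{crit} compares two $2\times2$ matrices, and $\varphi,\psi_\pm$ do not depend on $E$. The criteria in \cite{RTTT,HWW2} involve Gram matrices of unbounded size.
\item[$(\mathbf a_2)$] The class \eqref{semi} contains the convex functions, the Lipschitz functions, the polynomials that are bounded below, and all the one-dimensional potentials listed in Subsection 1.1. Part (i) of the corollary contains the characterization in \cite{CLL} and covers the Stark potential $x$. Part (ii) turns the two-sided estimate of \cite{Wa}, where $a_*$ was introduced, into an identity. Part (iii) extends to all measurable sets the value $\pi/2$ found for half-lines in \cite{HWW1}.
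\item[$(\mathbf a_3)$] The upper bounds for $\Tm$ are proved by compactness. Unlike \cite{HWW2,SSY}, they give no explicit $C_{obs}$. We do not claim that the constant $4\pi$ is optimal.
\end{itemize}

\subsection{Strategy and further comments}
\subsubsection{Strategy}
In the coordinate $s=-\log\int_x^\infty|\psi_+|^2$, the stationary equation becomes a $2\times2$ system whose coefficients are bounded independently of $V$ and $\lambda$. Theorem \ref{thmA} then follows from Gronwall's inequality and a covering argument.

For Theorem \ref{thmB}, suppose that $E$ is observable at some time but not at $T$. We extract a solution of a limiting system that is invisible during a time $T$ and visible at other times. If $T>4\pi\D(E)$, we show that convolution in time with a nonzero function of short support annihilates it. Such a solution can never become visible.

For Theorem \ref{thmC}, we rescale around a point selected by a maximal inequality. The limit is a Schr\"odinger equation if the action stays bounded, and a Dirac equation with the classical speed otherwise.

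\subsubsection{Comparison with related works}
Our coordinate is a real form of the Arov gauge for canonical systems, whose compactness properties were used in spectral theory by Bessonov, Luki\'c and Yuditskii \cite{BLY}. Weak limits of translates and the multiplier of Lemma \ref{mult} go back to Beurling \cite{Be}. The dimension count in Subsection \ref{lowB} is in the spirit of Landau \cite{La}. Lemma \ref{loc} is a variant of the time-Fourier argument of Burq--Zworski \cite{BZ} and Miller \cite{Mi}. A weighted choice of centre, weak-star limits of $\mathbf 1_E$, and unique continuation for a limiting Schr\"odinger equation were used for $V=|x|$ in \cite{CLL}. There the translated potentials converge, which is not available here. Dynamical thickness is modelled on the condition of \cite{Pr}, but $E$ is not enlarged and superquadratic growth is allowed.

\subsection{Plan of the paper}
Section \ref{s2} collects the tools. Sections \ref{s3}, \ref{s4} and \ref{s5} prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, and the last of them also proves the corollary. Two technical lemmas are proved in the appendices. We use standard Weyl theory \cite[Chapter 9]{Te} and standard facts on entire functions \cite{Le}.

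\section{Auxiliary results and tools}\label{s2}

\subsection{The Weyl coordinate}
Let $J$ be the rotation of $\R^2$ by $\pi/2$. The dot product on $\mathbb C^2$ is bilinear. Fix $\lambda\in\R$ and set
\[
s_+(x)=-\log\int_x^\infty|\psi_+|^2,\qquad s_-(x)=\log\int_{-\infty}^x|\psi_-|^2 .
\]
In the next lemma, $f$ stands for $-u''+(V-\lambda)u$.

\begin{lemma}\label{gauge}
The map $s=s_+$ is an increasing $C^1$ diffeomorphism of $\R$. Put $w=dx/ds$.
\begin{itemize}
\item[(i)] There are real unit vectors $e(s)$ and real linear bijections $(u(x),u'(x))\mapsto Z_u(s)$ such that
\begin{equation}\label{Z}
\frac{dZ_u}{ds}=\Big(\frac12-ee^{\mathsf T}\Big)Z_u-\sqrt w\,f\,Je,\qquad e\cdot Z_u=\sqrt w\,u .
\end{equation}
For real $u$ one has $|Z_u|^2=\F^+_\lambda u$.
\item[(ii)] If $u\in\Dom H$, then $\int_\R|Z_u|^2ds\le4(\|u\|^2+\|f\|^2)$.
\item[(iii)] Any real Cauchy data at a point $b$ are those of a real function $u$ on $[b,\infty)$ with $\int_b^\infty(u^2+f^2)\,dx=\F^+_\lambda u(b)$.
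\end{itemize}
By reflection, the corresponding statements hold for $s_-$ and $\F^-_\lambda$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_+$. We have $(\Im\bar\psi\psi')'=-|\psi|^2$, and Wronskians of functions in the maximal domain vanish at a limit point end. Hence $\Im\bar\psi\psi'=\int_x^\infty|\psi|^2=e^{-s}$. So $\psi$ has no zeros, and $\psi'/\psi=p+iw$ with $p$ real and $w=dx/ds>0$. Since $\lambda+i$ is not an eigenvalue, $s$ maps onto $\R$.

(i) The Riccati equation reads $p'=V-\lambda-p^2+w^2$, $w'=-1-2pw$. For $Y_1=\sqrt w\,u$ and $Y_2=(u'-pu)/\sqrt w$ it gives
\[
\frac{dY_1}{ds}=-\frac12Y_1+w^2Y_2,\qquad \frac{dY_2}{ds}=\frac12Y_2-w^2Y_1-\sqrt w f .
\]
Choose a unit vector with $de/ds=w^2Je$, and put $Z_u=Y_1e+Y_2Je$. This proves \eqref{Z}. For real $u$ we get $|Z_u|^2=|u'-(p+iw)u|^2/w=\F^+_\lambda u$.

(ii) We may take $u$ real. The Wronskian $u'\psi-u\psi'$ vanishes at $+\infty$ and has derivative $(iu-f)\psi$. Since $|\psi|^2dx=e^{-s}ds$,
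\[
|Z_u(s)|\le\int_s^\infty e^{-(s'-s)/2}\big(w(u^2+f^2)\big)^{1/2}ds' .
\]
Young's inequality gives the claim.

(iii) Take $u=\Re(c\psi)$, with $c\in\mathbb C$ determined by the Cauchy data. Then $f=\Re(ic\psi)$, so $u^2+f^2=|c\psi|^2$. Also $|u'\psi-u\psi'|=|c|e^{-s}$. Both sides therefore equal $|c|^2e^{-s(b)}$.
\end{proof}

\subsection{Localization in energy}
By \cite{BZ} and \cite[Theorem 5.1]{Mi}, $E$ is observable at some time if and only if there is $C$ such that
\begin{equation}\label{hautus}
\|u\|^2\le C\big(\|(H-\lambda)u\|^2+\|u\|_E^2\big)\quad\text{for all }\lambda\in\R,\ u\in\Dom H .
\end{equation}
To keep track of the time we use the following lemma.

\begin{lemma}\label{loc}
Let $0<T<\Tm(E)$. There are $K>0$, real numbers $\lambda_n$ and unit vectors $u_n$ such that $v_n(t)=e^{-it(H-\lambda_n)}u_n$ satisfies
\[
\|\partial_t^jv_n(t)\|\le K\quad(0\le j\le4,\ t\in\R),\qquad \int_{-T/2}^{T/2}\|v_n(t)\|_E^2\,dt\le\frac1n .
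\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $T+2\delta<\Tm(E)$. Take $\chi\in C_c^\infty(-\delta,\delta)$ with $\int|\hat\chi|^2=1$, where throughout $\hat\chi(\zeta)=\int e^{i\zeta t}\chi(t)\,dt$. There is a unit vector $g$ with $\int_{|t|<T/2+\delta}\|e^{-itH}g\|_E^2dt\le\frac1{3n}$. Put
\[
g_\lambda=\hat\chi(\lambda-H)g=\int\chi(r)e^{i\lambda r}e^{-irH}g\,dr .
\]
By the spectral theorem, $\int\|g_\lambda\|^2d\lambda=1$, and $\int\|(H-\lambda)^4g_\lambda\|^2d\lambda=K_0$ depends only on $\chi$. By Plancherel's theorem in $\lambda$,
\[
\int_\R\int_{-T/2}^{T/2}\|e^{-itH}g_\lambda\|_E^2\,dt\,d\lambda=2\pi\int|\chi(r)|^2\int_{-T/2}^{T/2}\|e^{-i(t+r)H}g\|_E^2\,dt\,dr\le\frac1{3n}.
\]
So some $\lambda=\lambda_n$ satisfies
\[
K_0^{-1}\|(H-\lambda)^4g_\lambda\|^2+3n\int_{-T/2}^{T/2}\|e^{-itH}g_\lambda\|_E^2\,dt<3\|g_\lambda\|^2 .
\]
Take $u_n=g_{\lambda_n}/\|g_{\lambda_n}\|$.
\end{proof}

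\subsection{First-order systems}\label{systems}
We shall meet $2\times2$ systems
\begin{equation}\label{sys}
\partial_sY=B_0(s)Y+B_1(s)\,i\partial_tY,\qquad t\in\R,
\end{equation}
with locally bounded coefficients. A solution is \emph{tempered} if $Y$ and $\partial_tY$ are continuous and are $O(1+|t|)$, locally uniformly in $s$. Let $\M(s,a;\zeta)$ be the fundamental matrix of $X'=(B_0+\zeta B_1)X$ that equals the identity at $s=a$. It is entire of exponential type in $\zeta$. Taking Fourier transforms in $t$, a tempered solution satisfies
\begin{equation}\label{transfer}
\hat Y(\cdot,s)=\M(s,a;\cdot)\,\hat Y(\cdot,a)\quad\text{as distributions on }\R .
\end{equation}

\emph{Compactness.} Suppose that $Y_n$ solve such systems on a compact interval $\K$, with uniformly bounded coefficients, and that
\[
\sum_{j\le3}\int_\R\int_\K|\partial_t^jY_n|^2\,\frac{ds\,dt}{1+t^2}\le A^2 .
\]
The equation gives a similar bound for $\partial_s\partial_t^jY_n$, $j\le2$. By the Sobolev inequality in each variable, $Y_n$ and $\partial_tY_n$ are bounded by $CA(1+|t|)$ and are locally equicontinuous. Along a subsequence the coefficients converge weak-star, and $Y_n$ converges locally uniformly to a tempered solution of the limiting system. By the Arzel\`a--Ascoli theorem, the matrices $\M$ also converge, locally uniformly in $(s,\zeta)$.

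\begin{lemma}\label{side}
Let $Y$ be a tempered solution of \eqref{sys} on the closed interval between $a$ and $b$. Suppose that $Y(t,a)=0$ for $|t|<\tau$, and that
\[
\limsup_{r\to\pm\infty}|r|^{-1}\log\|\M(b,a;ir)\|\le\sigma,\qquad 0\le\sigma<\tau .
\]
Then $Y(t,b)=0$ for $|t|<\tau-\sigma$.
\end{lemma}

\begin{proof}
By translation in time it suffices to show that $Y(0,b)=0$. For $\pm\Im\zeta>0$, put $X(s,\zeta)=\int_0^{\pm\infty}e^{i\zeta t}Y(t,s)\,dt$. In both half-planes,
\begin{equation}\label{laplace}
X'=(B_0+\zeta B_1)X-iB_1Y(0,\cdot).
\end{equation}
By variation of constants, $\rho(\zeta)=X(b,\zeta)-\M(b,a;\zeta)X(a,\zeta)$ is an entire function of exponential type. We have $X(a,\zeta)=O(e^{-\tau|\Im\zeta|})$ and $X(b,\zeta)\to0$ as $|\Im\zeta|\to\infty$. The indicator of a function of exponential type is continuous. So $\M X(a,\cdot)$ decays exponentially, and $\rho\to0$, on all rays close to the imaginary axis. Four such rays cut the plane into sectors of opening less than $\pi$. The theorems of Phragm\'en--Lindel\"of and Liouville give $\rho\equiv0$. Thus $X(b,ir)$ decays exponentially, and $Y(0,b)=\lim_{r\to+\infty}rX(b,ir)=0$.
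\end{proof}

\begin{lemma}\label{mult}
Let $n_0\ge1$ be an integer, $\eta>0$ and $\sigma_1>\pi n_0/\eta$. Let $\Lambda\subset\R$ have at most $n_0$ points, with multiplicity, in each interval $[j\eta,(j+1)\eta)$. There is a smooth $\phi$ supported in $[-\sigma_1,\sigma_1]$ such that $\hat\phi$ vanishes on $\Lambda$, with multiplicity, and $\hat\phi(i)=1$. All derivatives of $\phi$ are bounded independently of $\Lambda$.
\end{lemma}

\begin{proof}
Add points until each interval contains exactly $n_0$. Let $B(\zeta)=\prod_{x\in\Lambda}\frac{x-\zeta}{x-i}$, taken symmetrically. Suppose $|\Im\zeta|\ge1$. The function $x\mapsto\log|\frac{x-\zeta}{x-i}|$ has principal value integral $\pi(|\Im\zeta|-1)$. It is $O(\log(2+|\zeta|))$ and has at most three intervals of monotonicity, so its total variation is also $O(\log(2+|\zeta|))$. The counting function of $\Lambda$ differs from $n_0x/\eta$ by at most $n_0$. Integration by parts gives
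\[
|B(\zeta)|\le(2+|\zeta|)^{C}e^{\pi n_0|\Im\zeta|/\eta},\qquad C=C(n_0,\eta).
\]
Since $|B|$ increases with $|\Im\zeta|$, such a bound holds in the whole plane. Take $\hat\phi=B\hat\chi$, where $\chi$ is a fixed smooth function with small support and $\hat\chi(i)=1$, and apply the Paley--Wiener theorem.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{s3}

Suppose that \eqref{hautus} holds. Extend $\varphi|_{(a,b)}$ on both sides by Lemma \ref{gauge}(iii). The extension lies in $\Dom H$, and inserting it in \eqref{hautus} gives \eqref{crit}.

Conversely, assume \eqref{crit}. Fix $\lambda$ and a real $u\in\Dom H$. Put $f=(H-\lambda)u$ and $L=256C_0$. Choose points $\dots<c_j<x_j<c_{j+1}<\dots$, $j\in\mathbb Z$, with
\[
s_-(x_j)-s_-(c_j)=L=s_+(c_{j+1})-s_+(x_j).
\]
Both $s_+$ and $s_-$ increase by at least $L$ from $x_j$ to $x_{j+1}$. Hence the intervals $[c_j,c_{j+1}]$ cover $\R$. Let
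\[
I_j^\pm=\{x:0\le\pm(s_\pm(x)-s_\pm(x_j))\le2L\},\qquad I_j=I_j^-\cup I_j^+ .
\]
Then $I_j\subset[x_{j-2},x_{j+2}]$, so almost every point lies in at most four of the $I_j$.

Let $\varphi_j$ be the solution at energy $\lambda$ that has the Cauchy data of $u$ at $x_j$. Apply Gronwall's inequality to \eqref{Z} on $I_j^+$, and to its reflected version on $I_j^-$. This gives
\[
\sup_{I_j^+}\F^+_\lambda(u-\varphi_j)+\sup_{I_j^-}\F^-_\lambda(u-\varphi_j)+\|u-\varphi_j\|_{I_j}^2\le C(L)\|f\|_{I_j}^2 .
\]
Use \eqref{crit} for $\varphi_j$, with $a\in I_j^-$, $a\le c_j$, and $b\in I_j^+$, $b\ge c_{j+1}$. Average over $a$ with respect to $ds_-/L$, and over $b$ with respect to $ds_+/L$. We obtain
\[
\int_{c_j}^{c_{j+1}}u^2\le4C_0\|u\|^2_{E\cap I_j}+\frac{4C_0}{L}\sum_\pm\int_{I_j}\F^\pm_\lambda u\,ds_\pm+C\|f\|^2_{I_j},
\]
where $C$ depends only on $C_0$. Summation over $j$ and Lemma \ref{gauge}(ii) give
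\[
\|u\|^2\le16C_0\|u\|_E^2+\frac{128C_0}{L}\big(\|u\|^2+\|f\|^2\big)+4C\|f\|^2 .
\]
Since $128C_0/L=\frac12$, this is \eqref{hautus} for real $u$. The complex case follows by adding real and imaginary parts. \qed

\section{Proof of Theorem \ref{thmB}}\label{s4}

\subsection{The lower bound}\label{lowB}
Let $0<T<\pi\D(E)$, and choose $\delta>0$ with $(1+\delta)^3T<\pi\D(E)$. There are arbitrarily large $\eta$ for which $m:=\lceil(1+\delta)^3T\eta/\pi\rceil\le N(\eta)$. Fix such an $\eta$ and let $\gamma>0$. Some boundary value problem on some interval has $m$ eigenvalues that are $\gamma$-dark and lie in a window $[\lambda-\frac\eta2,\lambda+\frac\eta2]$.

Let $\mathcal X$ be the span of their eigenfunctions, extended by zero. Let $A$ be the operator of the boundary value problem minus $\lambda$, restricted to $\mathcal X$. Then $\|A\|\le\eta/2$, and $\|v\|_E^2\le m\gamma\|v\|^2$ on $\mathcal X$. The elements whose Cauchy data vanish at both ends form a subspace $\mathcal X_0$ of codimension at most $2$. It lies in $\Dom H$, and $H-\lambda=A$ on it. Let $\Pi$ be the orthogonal projection onto $\mathcal X\ominus\mathcal X_0$.

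Put $t_l=2\pi l/((1+\delta)\eta)$. Requiring $\Pi e^{-it_lA}v=0$ for all $|t_l|\le(1+\delta)T/2$ imposes at most $(1+\delta)^2T\eta/\pi+2$ linear conditions. This is less than $m$ for large $\eta$, so a unit vector $v\in\mathcal X$ satisfies them.

The function $g(t)=\Pi e^{-itA}v$ has norm at most $1$ and frequencies in $[-\frac\eta2,\frac\eta2]$. By Poisson summation, $g(t)=\sum_lg(t_l)\Theta(\eta(t-t_l))$, with a Schwartz function $\Theta$ depending only on $\delta$. Hence $\|g\|+\|g'\|=O(\eta^{-2})$ for $|t|\le T/2$. Now $\tilde v(t)=e^{-itA}v-g(t)$ belongs to $\mathcal X_0$, and
\[
(i\partial_t-H+\lambda)\tilde v=-(i\partial_t-A)g=O(\eta^{-1}),\qquad|t|\le T/2 .
\]
Since $\tilde v(0)=v$, Duhamel's formula gives $\|e^{-itH}v\|_E\le\sqrt{m\gamma}+O(\eta^{-1})$ for $|t|\le T/2$. The implied constants depend only on $T$ and $\delta$. Taking $\eta$ large and then $\gamma$ small, we see that $E$ is not observable at $T$.

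\subsection{The upper bound}
Let $E$ be observable at $T_0$, and suppose that $\Tm(E)>4\pi\D(E)$. Fix numbers with
\[
4\pi\D(E)<4\sigma<4\sigma_1<T<\Tm(E),\qquad\text{and put }\tau=\tfrac T2-\sigma_1>\sigma .
\]
Fix also $\eta>0$ and an integer $n_0\ge1$ with $N(\eta+1)\le n_0\le\sigma\eta/\pi$. We reach a contradiction in five steps.

\smallskip
\noindent\emph{Step 1. The limiting system.}
Take $v_n$ from Lemma \ref{loc}. Apply Lemma \ref{gauge} at the energy $\lambda_n$, and put $Z_n(t,s)=Z_{v_n(t)}(s)$, $P_n=ee^{\mathsf T}$ and $G_n=\mathbf 1_EP_n$. For a matrix $P\ge0$ write $|X|_P^2=PX\cdot\bar X$. For $k\in\mathbb Z$ let
\begin{align*}
a_k&=\int_0^{T_0}\!\int_k^{k+1}|Z_n|_{G_n}^2\,ds\,dt,\\
b_k&=\sum_{j\le3}\int_\R\int_k^{k+1}|\partial_t^jZ_n|^2\frac{ds\,dt}{1+t^2}+n\int_{-T/2}^{T/2}\int_k^{k+1}|Z_n|_{G_n}^2\,ds\,dt .
\end{align*}
Observability at $T_0$ gives $\sum a_k\ge c>0$. Lemmas \ref{gauge}(ii) and \ref{loc} give $\sum b_k\le C$. Summing over $l$, we see that some $l$ satisfies $a_l>0$ and $\sum_k(1+|k-l|)^{-2}b_k\le C'a_l$, with $C'$ independent of $n$. Translate $s$ so that $l=0$, and divide $Z_n$ by $\sqrt{a_l}$.

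By Subsection \ref{systems}, a subsequence converges to a tempered solution of
\begin{equation}\label{lim}
\partial_sZ=(\tfrac12-P)Z-JP\,i\partial_tZ\ \text{ on }\R^2,\qquad|Z(t,s)|\le C(1+|t|)(1+|s|).
\end{equation}
The weak-star limits $P,G$ of $P_n,G_n$ are real symmetric, with $0\le G\le P$ and $\operatorname{tr}P=1$. Moreover,
\begin{equation}\label{vis}
\int_{-T/2}^{T/2}\int_\R|Z|_G^2\,ds\,dt=0,\qquad\int_0^{T_0}\!\int_0^1|Z|_G^2\,ds\,dt=1 .
\end{equation}
Let $\Sigma$ be the set of $s$ for which there is a real unit vector $e_s$ with $e_s\cdot Z(t,s)=0$ for all $|t|\le T/2$. It is closed. By \eqref{vis}, $G=0$ almost everywhere outside $\Sigma$, and $\Sigma\ne\emptyset$. We call the components of $\R\setminus\Sigma$ \emph{gaps}.

We need two properties of \eqref{lim}. First, if $X_j'=(\frac12-P)X_j-JPf_j$ for $j=1,2$, then
\begin{equation}\label{green}
(JX_1\cdot X_2)'=Pf_1\cdot X_2-X_1\cdot Pf_2,
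\end{equation}
because $\frac12-P$ is traceless. Put $\omega(X)=\Im(JX\cdot\bar X)$. Then $|\omega(X)|\le|X|^2$, and $\omega$ vanishes on complex multiples of real vectors. By \eqref{green}, solutions of \eqref{lim} satisfy $\partial_s\omega(Z)=\partial_t|Z|_P^2$. Likewise, solutions of
\begin{equation}\label{stat}
X'=(\tfrac12-P-\zeta JP)X
\end{equation}
satisfy $\omega(X)'=2\Im\zeta\,|X|_P^2$.

Second, let $X$ solve \eqref{stat} with $\zeta\notin\R$. Put $\alpha=(1+|\zeta|^2)/\Im\zeta$ and $\mathcal L=|X|^2+\alpha\,\omega(X)$. We have $(|X|^2)'\ge\frac12|X|^2-2(1+|\zeta|^2)|X|_P^2$ and $|\alpha|\ge2$. Therefore
\begin{equation}\label{lyap}
\mathcal L'\ge\tfrac12|X|^2\ge\frac{|\mathcal L|}{3|\alpha|}.
\end{equation}
If $\mathcal L$ is nonzero somewhere, it grows exponentially in one direction. So for $\zeta\notin\R$, equation \eqref{stat} has no nonzero polynomially bounded solution on $\R$.

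\smallskip
\noindent\emph{Step 2. Gaps carry few eigenvalues.}
Let $(a,b)$ be a bounded interval contained in a gap. For real unit vectors $\beta,\vartheta$, put $\Delta(\zeta)=\beta\cdot\M(b,a;\zeta)\vartheta$. Suppose $\Delta\not\equiv0$. We claim that the zeros of $\Delta$ are real, and that a closed interval of length $\eta$ contains at most $n_0$ of them, with multiplicity.

Let $\Delta(\zeta)=0$ and $X=\M(\cdot,a;\zeta)\vartheta$. If $PX=0$ almost everywhere on $(a,b)$, then $X$ solves \eqref{stat} for every $\zeta$, so $\Delta\equiv0$. Hence $\int_a^b|X|_P^2>0$. Since $\omega(X)$ vanishes at $a$ and $b$, the number $\zeta$ is real.

Define $\Delta_n$ in the same way from $P_n$. By Lemma \ref{gauge}(i), it is the characteristic function of a regular Sturm--Liouville problem for $-\frac{d^2}{dx^2}+V-\lambda_n$ with real separated conditions. Its zeros are simple, and are the eigenvalues of that problem. By Hurwitz's theorem, $m$ zeros of $\Delta$ in an interval of length $\eta$ are limits of $m$ distinct zeros of $\Delta_n$. The masses of the corresponding eigenfunctions tend to $\int_a^b|X|_P^2>0$. Their masses on $E$ tend to $\int_a^b|X|_G^2=0$. So $m\le N_\gamma(\eta+1)$ for every $\gamma>0$, which proves the claim.

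Thus $\Delta$ is real, of exponential type, and has at most $2\sigma r/\pi+O(1)$ zeros in $[-r,r]$. Hadamard's factorization over the nonzero zeros $\zeta_j$ gives, as $|r|\to\infty$,
\[
\log|\Delta(ir)|=\tfrac12\sum_j\log(1+r^2/\zeta_j^2)+O(\log|r|)\le\sigma|r|+O(\log|r|).
\]
Since $\det\M=1$, both $\M(b,a;\cdot)$ and $\M(a,b;\cdot)$ satisfy the growth condition of Lemma \ref{side}. By Gronwall's inequality, they also satisfy it for arbitrary $a,b$ with $|b-a|\le\sigma$.

\smallskip
\noindent\emph{Step 3. There are $s_0\in\Sigma$ and a smooth $\phi\not\equiv0$, supported in $[-\sigma_1,\sigma_1]$, such that}
\begin{equation}\label{kill}
(\phi*Z)(t,s_0)=0\quad\text{for }|t|<\tau .
\end{equation}
The convolution is in time. There are two cases.

\emph{Case 1: $\Sigma$ contains a half-line $[a,\infty)$.} Then $JZ(t,s)\cdot Z(t',s)=0$ for $s\ge a$ and $|t|,|t'|\le T/2$. Let $s>a$ be a Lebesgue point of $P$. For $|t|\le T/2$ write $Z(t,s)=z(t)\vartheta$, with $\vartheta=Je_s$. By \eqref{green},
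\[
|\vartheta|_{P(s)}^2\big(z'(t)z(t')-z(t)z'(t')\big)=0 .
\]
Suppose that $P(s)\vartheta\ne0$ and $z\not\equiv0$ for one such $s$. Then $z'=cz$ for a constant $c$. Take $s_0=s$ and $\phi=\chi'-c\chi$, with $0\not\equiv\chi\in C_c^\infty(-\sigma_1,\sigma_1)$. If there is no such $s$, then $\partial_sZ=Z/2$ for $s>a$ and $|t|<T/2$. The bound in \eqref{lim} forces $Z=0$ there, and any $\phi$ will do.

\emph{Case 2: there is a gap $(a,b)$ with $a\in\Sigma$ and $b\le\infty$.} Put $s_0=a$ and $\vartheta=Je_a$. Write $Z(t,a)=z_0(t)e_a+z(t)\vartheta$, so that $z_0=0$ on $[-\frac T2,\frac T2]$. For a finite $c\in(a,b]$ and a real unit vector $\beta$, let
\[
\Delta=\beta\cdot\M(c,a;\zeta)\vartheta,\qquad\Delta_1=J\beta\cdot\M(c,a;\zeta)\vartheta,\qquad\Gamma=\beta\cdot\M(c,a;\zeta)e_a .
\]
Suppose $\Delta\not\equiv0$. Apply the monotonicity of $\omega$ to the solutions of \eqref{stat} with data $\vartheta$ and $e_a-(\Gamma/\Delta)\vartheta$ at $a$. It shows that the imaginary parts of $\Delta_1/\Delta$ and $\Gamma/\Delta$ do not change sign in the upper half-plane. By the Herglotz representation and reflection, each of these quotients $m$ satisfies $|m(\zeta)|\le C|m(i)||\alpha|$ off $\R$. By \eqref{lyap}, $|\Delta|^2+|\Delta_1|^2\ge\frac2{3|\alpha|}e^{(c-a)/(3|\alpha|)}$. Hence, with an absolute constant,
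\begin{equation}\label{inv}
\frac1{|\Delta(\zeta)|}\le C\Big(1+\Big|\frac{\Delta_1(i)}{\Delta(i)}\Big|\Big)|\alpha|^{3/2}e^{-(c-a)/(6|\alpha|)} .
\end{equation}

By Step 2 we may apply Lemma \ref{mult} to the zeros of $\Delta$. Call the resulting function $\phi_c$. Then $\hat\phi_c/\Delta$ and $\hat\phi_c\Gamma/\Delta$ are entire of finite order. For every $k$ they are $O((1+|\zeta|)^{-k}e^{\sigma_1|\Im\zeta|})$ when $|\Im\zeta|\ge1$, and so everywhere, by Phragm\'en--Lindel\"of in the strip. They are therefore the Fourier transforms of smooth functions $\chi_c$ and $\tilde\chi_c$ supported in $[-\sigma_1,\sigma_1]$. By \eqref{transfer}, $\beta\cdot\hat Z(\cdot,c)=\Gamma\hat z_0+\Delta\hat z$. Multiply this by $\hat\phi_c/\Delta$. Since $\tilde\chi_c*z_0=0$ on $(-\tau,\tau)$, we get
\begin{equation}\label{conv}
\phi_c*z=\chi_c*\big(\beta\cdot Z(\cdot,c)\big)\quad\text{on }(-\tau,\tau).
\end{equation}

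If $b<\infty$, take $c=b$ and $\beta=e_b$. The right side of \eqref{conv} then vanishes, so \eqref{kill} follows once we check that $\Delta\not\equiv0$. If $\Delta(i)=0$, then $X=\M(\cdot,a;i)\vartheta$ satisfies $PX=0$ on $(a,b)$. So $X=e^{(s-a)/2}\vartheta$ and $P=e_ae_a^{\mathsf T}$ there. Equation \eqref{lim} now gives $\partial_s(e_a\cdot Z)=-\frac12e_a\cdot Z$. This implies $(a,b)\subset\Sigma$, which is false.

If $b=\infty$, choose for each $c$ a vector $\beta$ with $|\Delta(i)|\ge|\Delta_1(i)|$. Fourier inversion on the line $\Im\zeta=1$, together with \eqref{inv}, gives $\sup|\chi_c|=O((c-a)^{-2})$. By \eqref{lim}, the right side of \eqref{conv} tends to $0$ as $c\to\infty$. A subsequence of $\phi_c$ converges in $C^\infty$ to some $\phi$ with $\hat\phi(i)=1$, and this $\phi$ satisfies \eqref{kill}.

\smallskip
\noindent\emph{Step 4. The function $Y=\phi*Z$ vanishes identically.}
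It is a tempered solution of \eqref{lim}, and $e_s\cdot Y(t,s)=0$ for $s\in\Sigma$, $|t|<\tau$. Let $a$ be the supremum of those $s\in\Sigma\cap[s_0,\infty)$ for which $Y=0$ on $(-\tau,\tau)\times[s_0,s]$.

Suppose that $a$ is finite and that $\Sigma$ has points to its right. Then there is $b\in\Sigma$, $b>a$, such that $b-a\le\sigma$ or $(a,b)$ is a gap. Step 2 and Lemma \ref{side} give $Y(0,\cdot)=0$ on $[a,b]$. For $|t|<\tau$,
\[
\frac d{dt}\int_a^b|Y|_P^2\,ds=\omega(Y(t,b))-\omega(Y(t,a))=0 .
\]
So $PY=0$ on $(-\tau,\tau)\times[a,b]$. There $\partial_sY=Y/2$, and hence $Y=0$. This contradicts the definition of $a$.

Thus $a=\infty$, or $(a,\infty)$ is a gap. In the second case Step 2 and Lemma \ref{side} give $Y(0,\cdot)=0$ on that gap. The same argument works to the left of $s_0$, so $Y(0,\cdot)=0$ on $\R$. By \eqref{laplace}, the Laplace transforms $\int_0^{\pm\infty}e^{i\zeta t}Y\,dt$ are polynomially bounded solutions of \eqref{stat}. They vanish by Step 1. Hence $Y\equiv0$.

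\smallskip
\noindent\emph{Step 5. Conclusion.}
For almost every $s$, the function $g(t)=G(s)Z(t,s)$ vanishes on $[-\frac T2,\frac T2]$ and satisfies $\phi*g=0$. Let $g_\pm=g\mathbf 1_{\pm t>0}$. The functions $\phi*g_+$ and $\phi*g_-$ have disjoint supports, so both vanish. Taking Laplace transforms gives $g_\pm=0$. This contradicts the second identity in \eqref{vis}, and Theorem \ref{thmB} is proved. \qed

\section{Proof of Theorem \ref{thmC}}\label{s5}

We assume \eqref{semi} throughout this section. If $-u''+Uu=f$ with $U$ real, $\chi$ is real and Lipschitz, and $\chi u$ has compact support, then
\begin{equation}\label{ims}
\int\big(|(\chi u)'|^2+U|\chi u|^2\big)=\int\chi'^2|u|^2+\Re\int\chi^2f\bar u .
\end{equation}

\subsection{Estimates along a trajectory}
Consider a nonconstant trajectory of duration $T$, with range $I$, energy $\mu=\xi^2+V_0(x)$, and $k=\max|\xi|$. Put
\[
y=\frac{x-\min I}{|I|},\qquad q(y)=\frac{\mu-V_0(x)}{k^2},\qquad h=\frac1{k|I|},\qquad\theta=\frac{|I|}k .
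\]
Then $\theta\le2T$, $q''\le\kappa\theta^2$ on $\R$, and $\max_{[0,1]}q=1$. A trajectory is even about any time at which $\xi=0$. Hence $q>0$ on $(0,1)$. For the same reason, the travel time $\ell(y)=\int_{y^0}^y\theta/(2\sqrt q)$ from the position $y^0$ at $t=0$ satisfies
\begin{equation}\label{travel}
|\ell|\le\tfrac T2\ \text{ on }[0,1],\qquad\ell(1)=\tfrac T2\ \text{ unless }q(1)=0,\qquad\ell(0)=-\tfrac T2\ \text{ unless }q(0)=0 .
\end{equation}
The next two lemmas are proved in the appendices.

\begin{lemma}\label{shape}
Let $d(y)=\min(y,1-y)$. There are $c,C>0$, depending only on $\kappa$ and $T$, such that on $(0,1)$
\[
q\ge c\,d^2,\qquad|q'|\le C/d,\qquad\int_{\{0<d\le\delta\}}q^{-1/2}\,dy\le C\sqrt\delta\quad(\delta>0).
\]
Moreover, $q'\le Cq-c$ on $[\frac12,1]$, and $-q'\le Cq-c$ on $[0,\frac12]$.
\end{lemma}

\begin{lemma}\label{barrier}
There is an absolute constant $C$ such that, for $M\ge C\sqrt\kappa$, $\lambda\in\R$ and $u\in\Dom H$,
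\[
\|u\|\le C\|u\|_{\{V_0<\lambda+M\}}+CM^{-1}\|-u''+(V_0-\lambda)u\| .
\]
\end{lemma}

By Lemma \ref{shape}, any sequence of such trajectories has a subsequence along which $\theta_n$ and $y_n^0$ converge, $q_n\to q_\infty$ locally uniformly in $(0,1)$, and $\ell_n\to\ell_\infty$ uniformly on $[0,1]$. We always pass to such a subsequence. We write $E_n$ for the image of $E$ in the variable $y$.

Given a function $v$, put $F=\theta(-\partial_x^2+V_0-\mu)v$. In the variable $y$ this reads $-h^2v''-qv=hF$. Assume $h\le1$. On $(0,1)$, let $S'=\sqrt q$ and define $a=(a_+,a_-)$ by
\[
a_\pm=\tfrac12\big(q^{1/4}v\mp ihq^{-1/4}v'\big)e^{\mp iS/h}.
\]
Direct computation gives
\begin{gather}
v=q^{-1/4}\big(a_+e^{iS/h}+a_-e^{-iS/h}\big),\qquad\Im(\bar v\,hv')=|a_+|^2-|a_-|^2,\label{wkb1}\\
a_\pm'=\frac{q'}{4q}e^{\mp2iS/h}a_\mp\pm\frac i2q^{-1/4}e^{\mp iS/h}F .\label{wkb2}
\end{gather}
Let $\K\subset(0,1)$ be a compact interval of positive length. We record three facts.

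\emph{Fact 1.} $\|a\|_{H^1(\K)}\le C_\K(\|v\|_\K+\|F\|_\K)$. Indeed, \eqref{ims} bounds $a$ in $L^2$ on the middle half of $\K$, and Gronwall's inequality applied to \eqref{wkb2} does the rest.

\emph{Fact 2.} By semiconcavity, $q'$ is bounded in $BV(\K)$. Integration by parts gives $|\int_\K ge^{\pm2iS/h}|\le C_\K h\|g\|_{BV(\K)}$.

\emph{Fact 3.} The function $\En=|hv'|^2+q|v|^2$ equals $2\sqrt q\,|a|^2$ on $(0,1)$, and on $\R$ it satisfies
\begin{equation}\label{virial}
\En'=q'|v|^2-2\Re(h\bar v'F).
\end{equation}
On $[\frac12,1]$, Lemma \ref{shape} gives $\En'\le C\En-c|v|^2+2|F|\sqrt\En$. Therefore
\begin{equation}\label{edge}
\sup_{[y,1]}\En+\int_y^1|v|^2\le C\big(\En(y)+(1-y)\|F\|_{(y,1)}^2\big),\qquad\tfrac12\le y<1 .
\end{equation}
The reflected estimate holds near $0$.

\subsection{Dynamical thickness is sufficient}
Let $E$ be dynamically thick at $T$, with constants $R,\gamma$. Suppose for contradiction that $T<T_1<\Tm(E)$.

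\smallskip
\noindent\emph{Step 1. Choice of a point.}
Apply Lemma \ref{loc} with $T_1$. By Lemma \ref{barrier} there are $M,c>0$ such that $\|u_n\|_{\{V_0<\lambda_n+M\}}\ge c$ for all $n$. The measures
\[
\nu_n=\Big(\sum_{j\le4}\int_\R|\partial_t^jv_n|^2\frac{dt}{1+t^2}+n\mathbf 1_E\int_{-T_1/2}^{T_1/2}|v_n|^2dt\Big)dx
\]
have bounded mass. Consider the union of all open intervals $\J$ with $\nu_n(\J)>A\|u_n\|_\J^2$. Any finite family of intervals has a subfamily with the same union and overlap at most two. So this union carries at most $2\nu_n(\R)/A$ of the mass of $u_n$. For a large fixed $A$ we can therefore find $x_n$ with $V_0(x_n)<\lambda_n+M$, $u_n(x_n)\ne0$, and
\begin{equation}\label{good}
\nu_n(\J)\le A\|u_n\|_\J^2\quad\text{for every interval }\J\ni x_n .
\end{equation}
For $\mu\ge\lambda_n+M$, let $\mathcal A_n(\mu)$ be the action of a trajectory of duration $T$ with $x(0)=x_n$ and energy $\mu$. It is continuous in $\mu$ and tends to infinity with $\mu$. Along a subsequence, $\mathcal A_n(\lambda_n+M)$ is bounded or tends to infinity.

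\smallskip
\noindent\emph{Step 2. Bounded action.}
Choose a fixed $R'\ge R$ and $\mu_n\ge\lambda_n+M$ with $\mathcal A_n(\mu_n)=R'$. Rescale by these trajectories. We have $|I_n|^2\le2TR'$. On $I_n$, both $V_0$ and the constant $\lambda_n+M$ lie in $[\mu_n-k_n^2,\mu_n]$. Hence $U_n=|I_n|^2(V-\lambda_n)$ is bounded on $I_n$, uniformly in $n$, and
\[
\partial_y^2v_n=U_nv_n-|I_n|^2\,i\partial_tv_n,\qquad0\le y\le1 .
\]
Normalize $v_n$ so that $\int_0^1|v_n(0,y)|^2dy=1$. By \eqref{good} and interpolation, the compactness statement of Subsection \ref{systems} applies to $(v_n,\partial_yv_n)$. The limit $v$ has $\int_0^1|v(0,y)|^2dy=1$.

Let $g$ be a weak-star limit of $\mathbf 1_{E_n}$ on $[0,1]$. Then $\int_0^1g\ge\gamma$, and \eqref{good} gives $gv=0$ for $|t|<T_1/2$. At an accumulation point of $\operatorname{supp}g$, both $v$ and $\partial_yv$ vanish for these times. The limiting system comes from a second-order equation with bounded coefficients, so $\|\M\|\le Ce^{C|\zeta|^{1/2}}$. Lemma \ref{side} with $\sigma=0$ gives $v(0,\cdot)=0$, a contradiction.

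\smallskip
\noindent\emph{Step 3. Large action.}
Now rescale by the trajectories of energy $\lambda_n+M$. Then $h_n\to0$ and $F_n=\theta_n(i\partial_t-M-W)v_n$. Define $g$ as in Step 2, and fix $y_*\in(0,1)\cap\operatorname{supp}g$. Take $T_2\in(T,T_1)$ and put
\[
\J=\{y\in[0,1]:|\ell_\infty(y)-\ell_\infty(y_*)|\le T_2/2\}.
\]
This interval is a neighbourhood of $y_*$. By \eqref{travel}, it contains $y_n^0$ for large $n$. Normalize $v_n$ so that $\int_\J|v_n(0,y)|^2dy=1$.

Substituting \eqref{wkb1} into $F_n$ turns \eqref{wkb2} into a system of the form \eqref{sys} for $a_n$. By \eqref{good} and Facts 1 and 2, a subsequence of $a_n$ converges on $\R\times(\J\cap(0,1))$ to a tempered solution of
\[
\partial_ya=B_0(y)a+\ell_\infty'(y)\operatorname{diag}(i,-i)\,i\partial_ta,
\]
with $B_0$ locally bounded.

We claim that $a(t,y_*)=0$ for $|t|<T_1/2$. If not, then $|a|\ge c>0$ on a rectangle $\mathcal T\times\K$, where $\mathcal T\subset(-\frac{T_1}2,\frac{T_1}2)$ and $\K\subset\J$ is centred at $y_*$. For a constant vector $b$,
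\[
|b_+e^{iS/h}+b_-e^{-iS/h}|\ge|b|\,|\cos(S/h+\text{const})| .
\]
Fix $t\in\mathcal T$ and approximate $a(t,\cdot)$ uniformly by step functions. Since $S_n'$ is bounded above and below on $\K$, we obtain
\[
\limsup_n|\{y\in\K:|v_n(t,y)|\le\varepsilon\}|\le C\varepsilon\quad\text{for all }\varepsilon>0 .
\]
But $|E_n\cap\K|\to\int_\K g>0$. By Fatou's lemma, $\int_{\mathcal T}\int_{E_n\cap\K}|v_n|^2$ stays away from zero. This contradicts \eqref{good}, and the claim follows.

Gronwall's inequality gives $\|\M(y,y_*;\zeta)\|\le C_ye^{T_2|\zeta|/2}$. By Lemma \ref{side}, $a(0,\cdot)=0$ on $\J\cap(0,1)$. Thus, at $t=0$, both $v_n$ and $\En_n$ tend to zero uniformly on compact subsets of $\J\cap(0,1)$. By \eqref{good}, $\|F_n(0)\|_\J$ is bounded. If $1\in\J$, then \eqref{edge} gives $\limsup_n\int_{1-\delta}^1|v_n(0)|^2\le C\delta$ for small $\delta$. The same holds at $0$. Hence $\int_\J|v_n(0)|^2\to0$, contrary to the normalization. We conclude that $\Tm(E)\le T$.

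\subsection{Dynamical thickness is necessary}
We first show that no mass collects at a turning point. Suppose that $q_n(1)=0$. By Lemma \ref{shape}, $q_n'(1)\le-c$. Hence $q_n'\le-c/2$ on $[1,1+4b_n]$, where $b_n=c/(8\kappa\theta_n^2)$ is bounded away from zero.

\begin{lemma}\label{turn}
Suppose that $h_n\to0$, $q_n(1)=0$, and $v_n,F_n$ are bounded in $L^2(\R,dy)$. Then
\[
\int_{1+b_n}^{1+3b_n}\big(|h_nv_n'|^2+|q_n||v_n|^2\big)=O(h_n),\qquad\lim_{\delta\to0}\limsup_{n\to\infty}\int_{1-\delta}^{1+2b_n}|v_n|^2=0 .
\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{ims}, with a cutoff supported in $[1,1+4b_n]$. It provides $z_n\in[1+2b_n,1+3b_n]$ with $\En_n(z_n)\to0$. By Fact 1 and \eqref{edge}, $\En_n\le C$ on $[\frac12,1]$. So \eqref{ims}, with a cutoff supported in $[1-2\delta,1+4b_n]$, gives $\int_{1-\delta}^{z_n}|h_nv_n'|^2\le C\delta+o(1)$. Integrating \eqref{virial}, we find
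\begin{equation}\label{force}
\int_y^{z_n}(-q_n')|v_n|^2\le\En_n(y)+C\sqrt\delta+o(1),\qquad1-\delta\le y\le1 .
\end{equation}
The limit $q_\infty(1-)$ exists by semiconcavity.

Suppose that $q_\infty(1-)=0$. For small $\delta$ and large $n$, the inequality $q_n'\le Cq_n-c$ shows that $q_n$ is small on $[1-\delta,1]$, and hence that $q_n'\le-c/2$ on $[1-\delta,z_n]$. Integrate \eqref{wkb2} over $[\frac12,1-\delta]$. By Facts 1 and 2 and the bound for $\int q_n^{-1/2}$, we get $\limsup_n|a_n(1-\delta)|\le C$, with $C$ independent of $\delta$. So $\limsup_n\En_n(1-\delta)\le C\sqrt{q_\infty(1-\delta)}$. Now \eqref{force} with $y=1-\delta$ gives the claim.

Suppose that $q_\infty(1-)>0$. Put $2\varepsilon=\inf_{[1/2,1)}q_\infty>0$, and let $\tilde y_n$ be the first point of $[\frac12,1]$ at which $q_n=\varepsilon$. Then $\tilde y_n\to1$. Comparison with chords and semiconcavity give $q_n'(\tilde y_n)\to-\infty$. Also $q_n'\le q_n'(\tilde y_n)+C$ on $[\tilde y_n,z_n]$. By \eqref{force}, the mass of $v_n$ on $[\tilde y_n,z_n]$ tends to zero. On $[\frac12,\tilde y_n]$ we have $|v_n|^2\le C/\varepsilon$. The claim follows.
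\end{proof}

Suppose now that $E$ is not dynamically thick at $T$, and let $0<T_1<T$. There are trajectories of duration $T$ with $h_n\to0$ and $|E_n\cap[0,1]|\to0$. We may assume that $q_n(1)=0$ for all $n$ or for no $n$, and likewise at $0$.

Fix $\varepsilon>0$ with $T_1/2+3\varepsilon<T/2$. Take $\chi\in C_c^\infty(0,1)$ with $\|\chi\|=1$, supported in $\{|\ell_\infty|<\varepsilon\}$. Let $v_n(t)$ solve \eqref{eq} with initial value $\chi e^{iS_n/h_n}$. All norms are taken in $y$. Direct differentiation shows that $\|F_n(0)\|\le C$. Since $\|(H-\mu_n)v_n(t)\|$ is conserved and $W$ is bounded, $\|F_n(t)\|\le C$ for all $t$. For bounded Lipschitz $\phi$ with $\partial_y\phi$ compactly supported in $y$, conservation of mass reads
\begin{equation}\label{mass}
\frac d{dt}\int\phi|v_n|^2=\int\partial_t\phi\,|v_n|^2+\frac2{\theta_n}\int\partial_y\phi\,\Im(\bar v_nh_nv_n').
\end{equation}
We claim that
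\begin{equation}\label{tight}
\lim_{\delta\to0}\limsup_{n\to\infty}\int_{1-\delta}^\infty|v_n(t)|^2=0\quad\text{for }|t|\le T_1/2 .
\end{equation}

If $q_n(1)=0$, let $\phi$ decrease linearly from $1$ to $0$ on $[1+b_n,1+2b_n]$ and be constant on either side. The quantity $1/(\theta_nb_n)$ is bounded. So the right side of \eqref{mass} is $O(\sqrt{h_n})$, by Lemma \ref{turn}. Thus the mass beyond $1+2b_n$ tends to zero, and the second part of Lemma \ref{turn} gives \eqref{tight}.

If $q_n(1)>0$, then $\ell_n(1)=T/2$. Let $\Phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\varepsilon]$ and to $0$ on $[2\varepsilon,\infty)$. Put $\phi=\Phi(\ell_n(y)-|t|)$ on $[0,1]$, extended by $1$ on the left and by $0$ on the right. For $|t|\le T_1/2$, Lemma \ref{shape} shows that its derivatives are supported in a fixed compact subset of $(0,1)$. For $t>0$, by \eqref{wkb1}, the right side of \eqref{mass} equals
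\[
2\int|\Phi'|\,q_n^{-1/2}\Big(|a_{n,-}|^2+\Re\big(a_{n,+}\bar a_{n,-}e^{2iS_n/h_n}\big)\Big).
\]
This is at least $-Ch_n$, by Facts 1 and 2. Negative times are treated in the same way. Hence $\int\phi|v_n(t)|^2\ge1-Ch_n$, which proves \eqref{tight}.

The reflected form of \eqref{tight} holds at $0$. On $[\delta,1-\delta]$ the functions $v_n(t)$ are uniformly bounded by Fact 1, while $|E_n\cap[0,1]|\to0$. So $\|v_n(t)\|_{E_n}\to0$ for each $|t|\le T_1/2$. By dominated convergence, $E$ is not observable at $T_1$. Thus $\Tm(E)\ge T$, and Theorem \ref{thmC} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}
For a trajectory of duration $T$, put $\rho=\max_I|x|$.

(i) Let $V_0$ be a mollification of $V_1$. The force is bounded, so $|I|=2kT+O(T^2)$. The action is therefore large exactly when $|I|$ is large. Every point lies in a range of any prescribed large length. So dynamical thickness at $T$ is the same as thickness.

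(ii) Smooth $V_1$ on $[-1,1]$. If the action tends to infinity, so does $\rho$. If $|I|=O(\rho^{2m-1})$, then $\ddot x$ has constant sign and $|\ddot x|=(4m+o(1))\rho^{2m-1}$. So in all cases
\[
|I|\ge\big(\tfrac12mT^2+o(1)\big)\rho^{2m-1},
\]
with equality when $\xi(0)=0$. If $a<mT^2/4$, every range of large action thus contains disjoint intervals $I_a(x)$, $|x|\ge\rho/2$, that fill a fixed fraction of it. If $a>mT^2/4$, every distant $I_a(x)$ contains a range of comparable length and large action. The threshold is therefore $mT^2/4=a_*$.

(iii) Let $T\le\pi$; longer durations give the same ranges as $T=\pi$. The trajectory $A\cos2t$ has range $A[\cos T,1]$. Conversely, every range contains one of the intervals $\pm\rho[\cos T,1]$. This is clear if the trajectory turns. Otherwise $T<\pi/2$, and it follows from $x(\frac T2)+x(-\frac T2)=2x(0)\cos T$. The action is comparable to $\rho^2$, and $|I|\le2\rho$. So dynamical thickness at $T$ means $d(E,\cos T)>0$.

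(iv) Argue in the same way with the trajectories $A\cosh2t$. Now $|x|$ is convex and $x(\frac T2)+x(-\frac T2)=2x(0)\cosh T$. So every range contains one of the intervals $\pm\rho[1/\cosh T,1]$.

(v) The action is large exactly when the energy $\mu$ is large. By convexity, the period is $O(|\{V_1\le\mu\}|/\sqrt\mu)$, which tends to zero. For fixed $T$ and large $\mu$, the range is therefore $\{V_1\le\mu\}$. \qed

\appendix

\section{Proof of Lemma \ref{shape}}
The bound for $q'$ follows from $0\le q\le1$ and $q''\le4\kappa T^2$. Use the variable $r=\int_0^ydy/(2\sqrt q)\in[0,L]$, and put $p=\sqrt q$. By \eqref{travel}, $\theta L\le T$. With $\nu=\sqrt{2\kappa}\,\theta$ we have
\[
\frac{dp}{dr}=q',\qquad\frac{d^2p}{dr^2}=2q''p\le\nu^2p,\qquad\nu L\le\sqrt{2\kappa}\,T .
\]
Since $p\ge0$ and $\max p=1$, comparison with hyperbolic sines on each side of a maximum gives $p\ge c\,\tilde d/L$, where $\tilde d=\min(r,L-r)$. As $\int_0^L2p\,dr=1$, it follows that $\frac12\le L\le C$. Hence $p\ge c\,\tilde d$ and $c\,\tilde d^{\,2}\le d(y)\le2\tilde d$. These give the lower bound for $q$ and the bound for the integral.

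Let $y\ge\frac12$, so that $r\ge\frac14$. The differential inequality, integrated backwards from $r$, gives
\[
c\le p(\tfrac18)\le p(r)\cosh\big(\nu(r-\tfrac18)\big)-q'(y)\,\frac{\sinh(\nu(r-\frac18))}\nu .
\]
The last fraction lies in $[\frac18,C]$. So $q'\le C\sqrt q-c$, and hence $q'\le Cq-c$ with new constants. The estimate on $[0,\frac12]$ follows by reflection. \qed

\section{Proof of Lemma \ref{barrier}}
Put $U=V_0-\lambda$ and $f=-u''+Uu$. Compactly supported functions form a core, so we may assume that $u$ has compact support. After scaling, we may assume that $M=1$ and $U''\ge-\varepsilon$, where $\varepsilon\in(0,1)$ is a small absolute constant fixed below. Let $\Omega=\{U<1\}$ and
\[
\chi(x)=\inf_y\big\{(1+U_-(y))^{-1/2}+\varepsilon|x-y|\big\}.
\]
Then $0<\chi\le1$, $|\chi'|\le\varepsilon$ and $\chi^2U_-\le1$. Put $v=\chi u$ and $g=|v'|^2+U_+|v|^2$. By \eqref{ims},
\begin{equation}\label{g}
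\int g\le\|u\|_\Omega^2+\varepsilon^2\|u\|^2+\|f\|\|u\| .
\end{equation}

Fix $x\notin\Omega$, and put $p=\max(1,|U'(x)|)$ and $r=p^{-1/3}$. We have $U(x+t)\ge1+U'(x)t-\varepsilon t^2/2$. This has two consequences. First, on one side of $x$ we have $U(x+t)\ge p|t|/2$ for $|t|\le r$. Averaging over $r/2\le|t|\le r$ on that side gives
\[
|v(x)|^2\le Cr\int_{|y-x|\le r}g(y)\,dy .
\]
Second, $1+U_-(x+t)\le\max(1,2p|t|)$ for $|t|\le1/\varepsilon$. Minimizing over $t$ gives $\chi(x)\ge c(\varepsilon/p)^{1/3}$. So $r\le\rho(x)$, where $\rho=c^{-1}\varepsilon^{-1/3}\chi$. Together these yield
\[
|u(x)|^2\le\frac{C\varepsilon^{-2/3}}{\rho(x)}\int_{|y-x|\le\rho(x)}g(y)\,dy .
\]
For small $\varepsilon$ the function $\rho$ is $\frac12$-Lipschitz. Hence $\int\mathbf 1_{|y-x|\le\rho(x)}\,dx/\rho(x)\le6$ for every $y$. Integrating over $x\notin\Omega$ and using \eqref{g}, we obtain
\[
\|u\|^2_{\R\setminus\Omega}\le C\varepsilon^{-2/3}\big(\|u\|_\Omega^2+\varepsilon^2\|u\|^2+\|f\|\|u\|\big).
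\]
Choose $\varepsilon$ with $C\varepsilon^{4/3}\le\frac12$, and absorb the terms containing $\|u\|$. \qed

\begin{thebibliography}{99}
\bibitem{BLY} R. Bessonov, M. Luki\'c, P. Yuditskii, \emph{Reflectionless canonical systems, I. Arov gauge and right limits}, arXiv:2011.05261.
\bibitem{Be} A. Beurling, \emph{The Collected Works of Arne Beurling, Vol. 2: Harmonic Analysis}, Birkh\"auser, 1989.
\bibitem{BZ} N. Burq, M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004), 443--471.
\bibitem{CLL} L. Chen, H. Liu, H. Liu, \emph{Observable sets for the Schr\"odinger equation with potential $|x|$}, arXiv:2610.09850.
\bibitem{HWW1} S. Huang, G. Wang, M. Wang, \emph{Observable sets, potentials and Schr\"odinger equations}, Comm. Math. Phys. 395 (2022); arXiv:2003.11263.
\bibitem{HWW2} S. Huang, G. Wang, M. Wang, \emph{Quantitative observability for the Schr\"odinger equation with an anharmonic oscillator}, arXiv:2501.01258.
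\bibitem{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.
\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
\bibitem{MPS} J. Martin, K. Pravda-Starov, \emph{Geometric conditions for the exact controllability of fractional free and harmonic Schr\"odinger equations}, arXiv:2007.04096.
\bibitem{Mi} L. Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. 218 (2005), 425--444.
\bibitem{Pr} A. Prouff, \emph{Observability of the Schr\"odinger equation with subquadratic confining potential in the Euclidean space}, arXiv:2307.00839.
\bibitem{RTTT} K. Ramdani, T. Takahashi, G. Tenenbaum, M. Tucsnak, \emph{A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator}, J. Funct. Anal. 226 (2005), 193--229.
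\bibitem{SSY} P. Su, C. Sun, X. Yuan, \emph{Quantitative observability for one-dimensional Schr\"odinger equations with potentials}, arXiv:2309.00963.
\bibitem{Te} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., 2014.
\bibitem{Wa} Y. Wang, \emph{Observable sets for one-dimensional Schr\"odinger equations with subquadratic power potentials}, arXiv:2611.32222.
\end{thebibliography}

\end{document}
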